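\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\newcommand{\argmin}{\mathop{\rm arg\,min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Restricted Isometry Bound $\delta_k<0.307$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Wang and Xu proved that, for $k\ge 2$, the restricted isometry condition
\[
\delta_k<0.307
\]
allows $\ell_1$ minimization to recover every $k$-sparse signal with error at most $\varepsilon/(0.307-\delta_k)$, where $\varepsilon$ is the noise level. We give a self-contained proof of about one page. It does not decompose the tail of the error into sparse vectors, it uses no restricted orthogonality constants, and it treats all $k$ at once. A few more lines give the sharp condition $\delta_k<1/3$ of Cai and Zhang.
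\end{abstract}

\section{Introduction}

The basic problem of compressed sensing is to reconstruct a signal $\beta\in\R^p$ from the observation
\begin{equation}\label{model}
y=\Phi\beta+z,
\end{equation}
where $\Phi$ is a known $n\times p$ matrix, $n$ is typically much smaller than $p$, and the noise satisfies $\|z\|_2\le\varepsilon$. The signal is assumed to be {\it $k$-sparse}, that is, to have at most $k$ nonzero entries. It is estimated by any solution of the convex program
\begin{equation}\label{l1}
\hat\beta\in\argmin_{\gamma\in\R^p}\{\|\gamma\|_1:\ \|\Phi\gamma-y\|_2\le\varepsilon\}.
\end{equation}

Following Cand\`es and Tao \cite{CT05}, one measures the quality of $\Phi$ by its {\it restricted isometry constant} $\delta_k$, the least number for which
\begin{equation}\label{rip}
(1-\delta_k)\|x\|_2^2\le\|\Phi x\|_2^2\le(1+\delta_k)\|x\|_2^2
\end{equation}
whenever $x$ is $k$-sparse. Many forms of this {\sl Restricted Isometry Property (RIP)} are known to guarantee recovery. An early example is the condition $\delta_{2k}<\sqrt2-1$ of Cand\`es \cite{C08}. The first condition on $\delta_k$ alone,
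\begin{equation}\label{bound}
\delta_k<0.307,
\end{equation}
is the main result of Cai, Wang and Xu \cite{CWX}. Cai and Zhang \cite{CZa} raised the constant to $1/3$ and showed that this is optimal. The sharp bounds for $\delta_{tk}$ were determined by Cai and Zhang \cite{CZc} and by Zhang and Li \cite{ZL}, and were recently extended to the Lasso by R.~Y.~Zhang \cite{Z26}.

The difficulty in proving (\ref{bound}) sufficient is that the error $\hat\beta-\beta$ consists of a $k$-sparse head $u$ and a tail $v$ which is not sparse, so that (\ref{rip}) does not apply to $\ip{\Phi u}{\Phi v}$. The proofs known to us all rebuild $v$ from sparse vectors. In \cite{CWX} the tail is cut into blocks. This calls for a sharp inequality between the $\ell_1$ and $\ell_2$ norms, the square root lifting inequality for the restricted orthogonality constants $\theta_{k,k'}$, and a case analysis in $k$. The proof in \cite{CZa} uses an inductive Division Lemma and parallelogram identities which depend on the parity of $k$. The proof in \cite{ZL} writes $v$ as a convex combination of sparse vectors, as in \cite{CZc,XX}, and averages quadratic identities over subsets of the head.

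The shortest earlier route we know, and the one closest to ours, combines Theorem 2.2 and Lemma 3.1 of Cai and Zhang \cite{CZb}. It first proves recovery under $\delta_k+\theta_{k,k}<1$, by an inductive reduction of the tail to sparse vectors. It then bounds $\theta_{k,k}$ in terms of $\delta_k$, which amounts to two uses of square root lifting.

This paper gives a proof which needs neither of these two steps. We leave the tail intact and sort the vector with which it is paired. If $x$ is one half of the head, then (\ref{rip}) directly controls about $k/2$ of the largest entries of $(\Phi'\Phi-I)x$. A one-line inequality shows that these entries alone control the inner product with $v$. Adding the two halves finishes the argument. The bounds we obtain are known, and the contribution is the proof.

Sections \ref{sec:rip} and \ref{sec:ineq} prove the two facts just mentioned. The theorem of Cai, Wang and Xu is proved in Section \ref{sec:main}. Section \ref{sec:sharp}, which is not needed for that theorem, refines the argument to reach $1/3$.

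\section{A Property of Restricted Isometry Constants}
\label{sec:rip}

For $x\in\R^p$ and $S\subset\{1,\dots,p\}$, let $x_S$ agree with $x$ on $S$ and vanish elsewhere. We write $x_{\max(m)}$ for $x_S$ when $S$ indexes the $m$ entries of largest absolute value, with ties broken arbitrarily. Throughout, $2\le k\le p$ and
\[
\delta=\delta_k,\qquad E=\Phi'\Phi-I.
\]
In this notation (\ref{rip}) says that $|\ip{Ex}{x}|\le\delta\|x\|_2^2$ for all $k$-sparse $x$. We use the following standard reformulation.

\begin{lemma}\label{lem}
If $x$ is supported in a set $S$ with $|S|\le k$, then $\|(Ex)_S\|_2\le\delta\|x\|_2$. In particular, if $x$ is $(k-m)$-sparse, then
\[
\|(Ex)_{\max(m)}\|_2\le\delta\|x\|_2 .
\]
\end{lemma}

\begin{proof}
The principal submatrix of $E$ indexed by $S$ is symmetric, and by (\ref{rip}) its eigenvalues lie in $[-\delta,\delta]$. This gives the first claim. For the second, let $S$ consist of the support of $x$ and the positions of the $m$ largest entries of $Ex$.
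\end{proof}

\section{An Inequality for Inner Products}
\label{sec:ineq}

A weighted average whose weights are at most $1/m$ cannot exceed the average of its $m$ largest terms. We need this fact in the following form.

\begin{proposition}\label{prop}
Let $1\le m\le p$, and let $v\in\R^p$ satisfy $\|v\|_1\le L$ and $\|v\|_\infty\le L/m$. Then for every $w\in\R^p$,
\[
|\ip{w}{v}|\le\frac{L}{\sqrt m}\,\|w_{\max(m)}\|_2 .
\]
\end{proposition}

\begin{proof}
Let $M$ index the $m$ largest of the numbers $|w_j|$, and let $\tau$ be the smallest of these $m$ numbers. Since $|w_j|-\tau$ is nonnegative on $M$ and nonpositive elsewhere,
\[
|\ip wv|\le\tau\|v\|_1+\sum_{j=1}^p(|w_j|-\tau)|v_j|
\le\tau L+\frac Lm\sum_{j\in M}(|w_j|-\tau)=\frac Lm\|w_M\|_1 .
\]
Now use $\|w_M\|_1\le\sqrt m\,\|w_M\|_2$.
\end{proof}

\begin{remark}{\rm
The last display is the classical duality inequality for Ky Fan norms; see \cite[Chapter IV]{B}. It is the dual counterpart of the convex decomposition in \cite{CZc,XX}, but it requires no construction. The idea of singling out the largest correlations also appears in the dual certificate of Cand\`es and Tao \cite{CT05} and in the verifiable recovery conditions of Juditsky and Nemirovski \cite{JN}.
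}\end{remark}

\section{The RIP Bound of Cai, Wang and Xu}
\label{sec:main}

We can now prove the main theorem of \cite{CWX}.

\begin{theorem}\label{thm:main}
Consider the model (\ref{model}) with $\|z\|_2\le\varepsilon$, where $\beta$ is $k$-sparse and $k\ge2$. If $\delta_k<0.307$, then every minimizer $\hat\beta$ in (\ref{l1}) satisfies
\[
\|\hat\beta-\beta\|_2\le\frac{\varepsilon}{0.307-\delta_k}.
\]
Thus $\hat\beta=\beta$ when $\varepsilon=0$.
\end{theorem}

\begin{proof}
Let $h=\hat\beta-\beta$, let $T$ index its $k$ largest entries in absolute value, and put
\[
u=h_T,\qquad v=h-u,\qquad L=\sqrt k\,\|u\|_2 .
\]
We start with the usual consequences of the feasibility of $\beta$, as in \cite{C08,CWX}. First, $\|\Phi h\|_2\le2\varepsilon$. Second, if $\Omega$ is the support of $\beta$, then $\|\beta\|_1\ge\|\beta+h\|_1\ge\|\beta\|_1-\|h_\Omega\|_1+\|h_{\Omega^c}\|_1$. By the choice of $T$ it follows that
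\begin{equation}\label{tail}
\|v\|_1\le\|h_{\Omega^c}\|_1\le\|h_\Omega\|_1\le\|u\|_1\le L,
\qquad \|v\|_\infty\le\frac{\|u\|_1}{k}\le\frac Lk .
\end{equation}
Hence $\|v\|_2^2\le\|v\|_1\|v\|_\infty\le\|u\|_2^2$ and $\|h\|_2\le\sqrt2\,\|u\|_2$. We may assume $u\ne0$.

Split $T$ in any way into sets $A$ and $B$ of sizes $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$. Note that $k/a\le2$ and $k/b\le3$. Apply Proposition \ref{prop} and Lemma \ref{lem} to $Eu_A$ with $m=b$, and to $Eu_B$ with $m=a$. Adding the results and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cross}
|\ip{Eu}{v}|\le\delta L\left(\frac{\|u_A\|_2}{\sqrt b}+\frac{\|u_B\|_2}{\sqrt a}\right)
\le\delta\sqrt{\frac kb+\frac ka}\;\|u\|_2^2\le\sqrt5\,\delta\|u\|_2^2 .
\end{equation}
Since $u$ and $v$ have disjoint supports, $\ip{\Phi u}{\Phi v}=\ip{Eu}{v}$. As $1+\sqrt5<3.25$, the inequalities (\ref{rip}) and (\ref{cross}) give
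\begin{equation}\label{head}
(1-3.25\,\delta)\|u\|_2^2\le\|\Phi u\|_2^2+\ip{Eu}{v}=\ip{\Phi u}{\Phi h}
\le2\varepsilon\sqrt{1+\delta}\,\|u\|_2 .
\end{equation}
Finally, $8(1+\delta)<10.5<3.25^2$ and $1/3.25>0.307$, so
\[
\|h\|_2\le\sqrt2\,\|u\|_2\le\frac{\sqrt{8(1+\delta)}\;\varepsilon}{1-3.25\,\delta}
\le\frac{3.25\,\varepsilon}{1-3.25\,\delta}\le\frac{\varepsilon}{0.307-\delta}.
\]
\end{proof}

\begin{remark}{\rm
The two extensions stated in \cite{CWX} come from the same proof. Assume again that $\delta<0.307$.
\begin{enumerate}
\item For the Dantzig selector \cite{CT07}, the noise satisfies $\|\Phi'z\|_\infty\le\lambda$ and the constraint is $\|\Phi'(y-\Phi\gamma)\|_\infty\le\lambda$. The last step of (\ref{head}) becomes $\ip{\Phi u}{\Phi h}\le\|u\|_1\|\Phi'\Phi h\|_\infty\le2\lambda\sqrt k\,\|u\|_2$. Hence $\|h\|_2\le\sqrt k\,\lambda/(0.307-\delta)$.
\item For an arbitrary signal $\beta$, put $r=\|\beta-\beta_{\max(k)}\|_1/\sqrt k$ and let $\Omega$ index the $k$ largest entries of $\beta$. Minimality gives $\|h_{\Omega^c}\|_1\le\|h_\Omega\|_1+2\sqrt k\,r$, so we take $L=\sqrt k\,(\|u\|_2+2r)$. The argument for (\ref{cross}) and (\ref{head}) now yields
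\[
(1-3.25\,\delta)\|u\|_2\le2\varepsilon\sqrt{1+\delta}+2\sqrt5\,\delta r .
\]
Moreover $\|v\|_2^2\le\|u\|_2(\|u\|_2+2r)$, whence $\|h\|_2\le\sqrt2\,(\|u\|_2+r/2)$. Since $\sqrt2\,(2\sqrt5\,\delta+1/2)<3.25$, we obtain $\|h\|_2\le(\varepsilon+r)/(0.307-\delta)$.
\end{enumerate}
}\end{remark}

\section{The Sharp Bound for $\delta_k$}
\label{sec:sharp}

For even $k$ the factor $\sqrt{k/b+k/a}$ in (\ref{cross}) equals $2$, so the proof above already reaches the optimal constant $1/3$. The loss for odd $k$ disappears if the splitting of the head is chosen with care. The weights used below were suggested by the identities of Zhang and Li \cite{ZL}. One choice of $A$ takes the place of their average over subsets.

\begin{theorem}[Cai and Zhang \cite{CZa}]\label{thm:sharp}
If the condition $\delta_k<0.307$ in Theorem \ref{thm:main} is replaced by $\delta_k<1/3$, then
\[
\|\hat\beta-\beta\|_2\le\frac{\sqrt{8(1+\delta_k)}}{1-3\delta_k}\,\varepsilon .
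\]
\end{theorem}

\begin{proof}
Keep the notation of the previous proof. Since $\ip{\Phi u}{\Phi h}=\|u\|_2^2+\ip{Eu}{h}$, it suffices to show that $\ip{Eu}{h}\ge-3\delta\|u\|_2^2$, for then (\ref{head}) holds with $3$ in place of $3.25$. This claim and (\ref{tail}) are homogeneous in $h$, so we assume $\|u\|_2=1$ and $L=\sqrt k$. Put
\[
t=\frac{k(a-b)}{2ab},\qquad s=\frac{(a-b)^2}{2ab}.
\]
Then $t\ge0$ and $0\le s\le1$, and the identity $k^2=(a-b)^2+4ab$ gives
\[
\sqrt{t^2+\frac ka+\frac kb}=\frac{k^2}{2ab}=2+s .
\]

The numbers $u_j(Eu)_j$, $j\in T$, have sum $\ip{Eu}{u}$. Let $A$ index the $a$ smallest of them, signs included, and let $B=T\setminus A$. Then $\ip{Eu}{u_A}\le\frac ak\ip{Eu}{u}$ and $\ip{Eu}{u_B}\ge\frac bk\ip{Eu}{u}$. By the symmetry of $E$,
\begin{equation}\label{choice}
t\ip{Eu_A}{u_A}-t\ip{Eu_B}{u_B}=t\ip{Eu}{u_A-u_B}\le s\ip{Eu}{u}.
\end{equation}

Let $w=Eu_A$. Proposition \ref{prop}, applied to $w_{T^c}$, gives a set $M\subset T^c$ with $|M|\le b$ and $|\ip wv|\le\sqrt{k/b}\,\|w_M\|_2$. Lemma \ref{lem} gives $\|w_A\|_2^2+\|w_M\|_2^2\le\delta^2\|u_A\|_2^2$. By the Cauchy--Schwarz inequality,
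\begin{align*}
|\ip{Eu_A}{v+tu_A}|&\le t\|u_A\|_2\|w_A\|_2+\sqrt{k/b}\,\|w_M\|_2\\
&\le\delta\|u_A\|_2\sqrt{t^2\|u_A\|_2^2+k/b}.
\end{align*}
In the same way,
\[
|\ip{Eu_B}{v-tu_B}|\le\delta\|u_B\|_2\sqrt{t^2\|u_B\|_2^2+k/a}.
\]
Since $\|u_A\|_2^2+\|u_B\|_2^2=1$, the Cauchy--Schwarz inequality bounds the sum of these two right-hand sides by $\delta\sqrt{t^2+k/a+k/b}=(2+s)\delta$. Together with (\ref{choice}), this gives
\[
-(2+s)\delta\le\ip{Eu_A}{v+tu_A}+\ip{Eu_B}{v-tu_B}\le\ip{Eu}{v}+s\ip{Eu}{u}.
\]
Adding $-(1-s)\delta\le(1-s)\ip{Eu}{u}$, we conclude that $-3\delta\le\ip{Eu}{h}$.
\end{proof}

\end{document}
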